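\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{conj}[mydef]{Conjecture}
\newtheorem{cor}[mydef]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[mydef]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GdR}{G_{dR}}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Lie}{Lie}

\title{On the local structure of $\ell$-Galois special subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
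Kreutz conjectured that an $\ell$-Galois special subvariety of the base of a
family of abelian varieties is locally cut out by the de Rham realization of its
$\ell$-adic algebraic Galois group. We prove this for subvarieties with
Mumford-Tate group $GSp_{2g}$ in every family with at most $3g(g+2)/8$ moduli, and
in every family of Jacobians. We extend the statement to arbitrary smooth
projective families without assuming semisimplicity, and prove it at a suitable
place above $\ell$ for the maximal $\ell$-Galois special subvarieties of the space
of hypersurfaces of level at least three. We also show that the formal locus
attached to any abelian variety is Zariski dense in its Shimura variety. The
conjecture for the base $\mathcal{A}_g$, which is equivalent to the Mumford-Tate
conjecture, is not proved here.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

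Let $f:\mathcal{X}\to S$ be a smooth projective family over a smooth geometrically
irreducible quasi-projective variety, defined over a number field $K\subset\C$.
Fix a degree $k$ and a prime $\ell$. The primitive cohomology of degree $k$
attaches three connected groups to a subvariety $Z\subset S$:
\begin{enumerate}[(i)]
\item the algebraic monodromy group $H_Z$;
\item the generic Mumford-Tate group $G_Z$;
\item the identity component $G_{\ell,Z}$ of the Zariski closure of the arithmetic
$\ell$-adic monodromy.
\end{enumerate}
The Mumford-Tate conjecture predicts that $G_{\ell,Z}=G_Z\otimes\Q_\ell$.
Following Kreutz \cite{Kr}, one calls $Z$ \emph{$\ell$-Galois special} if no
strictly larger subvariety has the same group $G_{\ell,Z}$.

\subsection*{Formal Tate loci}

By Cattani-Deligne-Kaplan \cite{CDK}, the analytic locus where a Hodge tensor stays
in the Hodge filtration is algebraic. Kreutz proposed an $\ell$-adic counterpart.
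Let $Z$ be defined over $\Qb$, let $x\in Z(\Qb)$ be a smooth point and let $v$ be a
place above $\ell$. Fontaine's comparison isomorphism at $v$ turns $G_{\ell,Z}$
into a group acting on the de Rham cohomology of $\mathcal{X}_x$. We take the orbit
of the Hodge filtration under this group and pull it back by the formal period map.
The result is a formal subscheme
$$T_v(Z,x)\subset\widehat{S_x}$$
containing $\widehat{Z_x}$, which we call the \emph{formal Tate locus}. We say that
$Z$ has the \emph{local structure property} at $(x,v)$ if $\widehat{Z_x}$ is an
irreducible component of $T_v(Z,x)$.

\begin{conj}[\cite{Kr}, Conjecture 4.6]\label{conj}
For a family of abelian varieties, every $\ell$-Galois special subvariety has the
local structure property at every $(x,v)$.
\end{conj}

For $S=\mathcal{A}_g$ this is equivalent to the Mumford-Tate conjecture for
principally polarized abelian varieties (\cite{Kr}, Sections 4.2 and 4.3). That case
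is the real goal, and we fall short of it. No new case of the Mumford-Tate conjecture
is proved in this paper. What we prove is the local structure property in situations
where the Mumford-Tate conjecture is not available as an input.

\subsection*{Families of abelian varieties}

Write $\pdim S$ for the dimension of the image of the period map.

\begin{thm}[see Theorem \ref{abelian}]\label{introabelian}
Consider a family of abelian varieties of dimension $g$ with
$$\pdim S\le \frac{3g(g+2)}{8},$$
or the family of Jacobians of any family of curves of genus $g\ge2$. Then
Conjecture \ref{conj} holds for all $\ell$-Galois special subvarieties $Z\subset S$
with $G_Z=GSp_{2g}$.
\end{thm}

The bound exceeds three quarters of $\dim\mathcal{A}_g$. For $g=4$ it allows every
strict subvariety of $\mathcal{A}_4$.

For an arbitrary abelian variety, the formal Tate locus at a single place has the
Zariski closure that the Mumford-Tate conjecture predicts.

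\begin{thm}[see Theorem \ref{closure}]\label{introclosure}
Let $A$ be an abelian variety over $\Qb$ with Mumford-Tate group $G$. Let $S$ be the
associated connected Shimura variety and $x\in S$ the point given by $A$.
\begin{enumerate}[(i)]
\item For every $v$, the formal Tate locus $T=T_v(\{x\},x)$ is smooth and Zariski
dense in $S$.
\item If $G^{ad}$ is $\Q$-simple, then for every subvariety $Y\subset S$ through $x$,
each positive dimensional component of $Y\cap T$ has dimension
$\dim Y+\dim T-\dim S$.
\end{enumerate}
\end{thm}

So in case (ii), either $T$ is the whole germ of $S$, or it contains no germ of an
algebraic curve.

\subsection*{Variations of level at least three}

Conjecture \ref{conj} was stated only for abelian varieties, because $G_{\ell,Z}$ is
not known to be reductive in general (\cite{Kr}, Remark 4.7). The Tannakian
description given in \cite{Kr} defines $T_v(Z,x)$ without this hypothesis. We call an
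$\ell$-Galois special subvariety \emph{maximal} if it is maximal among those
different from $S$. It may be a point. If $H_S$ is absolutely simple, the
\emph{level} of the family is the largest $i$ such that $\Lie H_S$ has a non-zero
Hodge component of type $(i,-i)$.

\begin{thm}[see Theorems \ref{reductive} and \ref{classical}]\label{introlevel}
Suppose that $H_S$ is absolutely simple and that the level is at least three. Let $Z$
be a maximal $\ell$-Galois special subvariety and $x\in Z(\Qb)$ a smooth point.
\begin{enumerate}[(i)]
\item If $G_{\ell,Z}$ is reductive, the local structure property holds at $(x,v)$ for
every $v$.
\item Suppose that $k$ is even and $H_S$ is the full special orthogonal group, or that
$k$ is odd, $H_S$ is the full symplectic group and
$\pdim S\le h_{prim}^{(k+1)/2,(k-1)/2}$. Then the local structure property holds at
$(x,v)$ for at least one $v$, whether or not $G_{\ell,Z}$ is reductive.
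\end{enumerate}
\end{thm}

\begin{cor}[see Corollary \ref{hyp}]
Let $S$ be the space of smooth hypersurfaces of degree $d$ in $\mathbb{P}^{n+1}$, with
$n\ge3$, $d\ge5$ and $(n,d)\ne(4,5)$. There is a dense open $U\subset S$ such that
every $\ell$-Galois special subvariety meeting $U$ has the local structure property at
each of its smooth $\Qb$-points, for at least one place above $\ell$.
\end{cor}

\subsection*{Relation to earlier work}

The main input is the Ax-Schanuel theorem of Bakker-Tsimerman \cite{BT}. Two ideas are
taken from Lawrence-Venkatesh \cite{LV}. One is to apply that theorem to an
$\ell$-adic period map through its Taylor series. The other, which goes back to
Faltings \cite{Fa}, is to control subrepresentations by purity. The fact that Griffiths
transversality makes intersections atypical in level at least three is due to
Baldi-Klingler-Ullmo \cite{BKU}, who treat Hodge loci. Theorem \ref{introlevel}(i) is
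a version of it for groups that need not be defined over $\Q$. Theorem
\ref{introabelian} also relies on Pink's results \cite{Pi} on $\ell$-adic monodromy
groups.

\begin{notations}
Subvarieties are closed, irreducible and defined over $\C$. Their groups are computed on
the smooth locus. We write $\mathbb{V}$, $\mathbb{L}$ and
$(\mathcal{V},\nabla,F^\bullet)$ for the Betti, $\ell$-adic and de Rham realizations of
the primitive cohomology of degree $k$. For abelian varieties $k=1$. We enlarge $K$
whenever convenient.
\end{notations}

\section{Formal Tate loci}

In this section we define $T_v(Z,x)$ for an arbitrary family and describe it as a germ
of complex analytic space.

\subsection{Monodromy}

We use the following known facts.

\begin{prop}\label{facts}
Let $Z\subset Y\subset S$ be subvarieties.
\begin{enumerate}[(i)]
\item The group $H_Y$ is a normal $\Q$-subgroup of $G_Y^{der}$, and
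$H_Y\otimes\Q_\ell$ is normal in $G_{\ell,Y}$.
\item A local period map on the smooth locus of $Y$ takes values in a single orbit of
$H_Y(\C)$.
\item If $H_Y\otimes\Q_\ell\subset G_{\ell,Z}$, then $G_{\ell,Z}=G_{\ell,Y}$.
\item Every $\ell$-Galois special subvariety is defined over $\Qb$.
\end{enumerate}
\end{prop}

For (i) see (\cite{An}, Theorem 1) and (\cite{Kr}, Proposition 1.14). Part (ii) is a
standard consequence of the theorem of the fixed part. Parts (iii) and (iv) are
(\cite{Kr}, Lemma 1.15 and Corollary 2.6). By (iii), a subvariety $Y$ that strictly
contains an $\ell$-Galois special subvariety has $H_Y\ne1$.

\subsection{The de Rham realization}

Let $Z\subset S$ be defined over $K$ and let $x\in Z(K)$ be a smooth point. We take $K$
so large that $\mathrm{Gal}(\bar K/K)$ acts on $\mathbb{L}_{\bar x}$ through
$G_{\ell,Z}(\Q_\ell)$. Let $v$ be a place of $K$ above $\ell$.

Every representation of $G_{\ell,Z}$ is a subquotient of a tensor construction on
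$\mathbb{L}_{\bar x}$, and is therefore de Rham at $v$. So Fontaine's functor $D_{dR}$
is a fiber functor on $\mathrm{Rep}\,G_{\ell,Z}$. We denote its automorphism group by
$$\GdR\subset GL(\mathcal{V}_x\otimes_K K_v).$$
Over $B_{dR}$, the comparison isomorphism identifies it with $G_{\ell,Z}$. Let $y$ be
the Hodge filtration on $\mathcal{V}_x$, viewed as a point of the flag variety, and let
$\Phi$ be the formal period map at $x$.

\begin{mydef}
The \emph{formal Tate locus} is $T_v(Z,x)=\Phi^{-1}(\GdR\cdot y)$.
\end{mydef}

For abelian varieties this is the formal scheme considered in (\cite{Kr}, Section 4.2).

Choose an embedding $K_v\hookrightarrow\C$ extending $K\subset\C$. From now on we view
$\GdR$ as a complex subgroup of $GL(V)$, where
$V=\mathcal{V}_x\otimes_K\C=\mathbb{V}_x\otimes_\Q\C$. The formal period map is the
Taylor series of the complex one, so $T_v(Z,x)$ becomes the completion of an analytic
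germ. Extension of scalars and completion are faithfully flat, and they preserve the
primality of the ideal of the smooth germ $Z$. We may therefore test the local structure
property on analytic germs.

\begin{lem}\label{comparison}
The group $\GdR$ contains $H_{Z,\C}$ and normalizes $H_{S,\C}$. It contains $H_{S,\C}$
if and only if $G_{\ell,Z}$ contains $H_S\otimes\Q_\ell$.
\end{lem}

\begin{proof}
Let $Y$ be $Z$ or $S$. It suffices to show that $H_{Y,\C}$ descends to a
$\Qb$-subgroup of $GL(\mathcal{V}_x\otimes_K\Qb)$, and that the $\ell$-adic comparison
isomorphism identifies this subgroup with $H_Y\otimes\Q_\ell$.

Choose a finite \'etale cover $Y'$ of the smooth locus of $Y$ whose monodromy lies in
$H_Y$, and a point above $x$. The group $H_Y$ is semisimple and preserves the
polarization. Hence it is the fixator of its invariants in finitely many spaces
$\mathbb{V}_x^{\otimes m}$. Let $X_m$ be a smooth projective compactification over $\Qb$
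of the $m$-fold fiber power of $\mathcal{X}$ over $Y'$. By the global invariant cycle
theorem (\cite{De1}, 4.1.1), the invariants are the intersection of
$\mathbb{V}_x^{\otimes m}$ with the image of
$$H^{km}(X_m)\to H^{km}(\mathcal{X}_x^m).$$
This description is compatible with the Betti, de Rham and \'etale comparison
isomorphisms.
\end{proof}

By Lemma \ref{comparison} and Proposition \ref{facts}(ii), the germ of $Z$ lies in
$T_v(Z,x)$.

\subsection{Gradings}\label{gradings}

The Hodge filtration on $D_{dR}$ is exact and compatible with tensor products. It is
therefore split by a cocharacter $\mu:\mathbb{G}_m\to\GdR$ over $\C$. Reductivity is not
needed for this, see (\cite{Sa}, IV.2.4) and \cite{Zi}. The cocharacter $\mu$ grades $V$
and $\mathfrak{gl}(V)$. We put
$$M=H_{S,\C},\qquad N=(\GdR\cap M)^\circ,\qquad \check D=M\cdot y .$$
Both groups are normalized by $\mu$, so their Lie algebras $\fm=\bigoplus\fm^i$ and
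$\fn=\bigoplus\fn^i$ are graded. The orbit $N\cdot y$ is smooth, and its codimension in
$\check D$ is
$$c=\dim\fm^{<0}-\dim\fn^{<0}.$$

\begin{lem}\label{orbit}
As germs at $x$, we have $T_v(Z,x)=\Phi^{-1}(N\cdot y)$.
\end{lem}

\begin{proof}
The map $X\mapsto\exp(X)\cdot y$ identifies $\mathfrak{gl}(V)^{<0}$ with a neighborhood
of $y$. Let $P$ be a connected subgroup normalized by $\mu$. The orbit $P\cdot y$ is
smooth, contains the image of $(\Lie P)^{<0}$ and has the same dimension as this image.
So the two have the same germ at $y$. It follows that $(\GdR\cdot y)\cap\check D$ and
$N\cdot y$ have the same germ. Finally, $\Phi$ takes values in $\check D$.
\end{proof}

\section{Intersections with algebraic subvarieties}

We keep the notation of Section \ref{gradings} and write $T=T_v(Z,x)$.

\subsection{Ax-Schanuel}

We need the following special case of (\cite{BT}, Theorem 1.1). It is obtained by
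applying that theorem to the smooth locus of $Y$ and to its product with the closure of
$B$.

\begin{thm}[Bakker-Tsimerman]\label{AS}
Let $Y\subset S$ be a subvariety with $H_Y=H_S$, and let $B\subset\check D$ be an
irreducible locally closed algebraic subset. Let $L$ be an irreducible analytic germ in
the smooth locus of $Y$ that a local period map sends into $B$. If $L$ is Zariski dense
in $Y$, then
$$\dim Y-\dim L\ \ge\ \dim\check D-\dim B .$$
\end{thm}

\subsection{Transversality}

\begin{prop}\label{key}
Let $Y\subset S$ be a subvariety through $x$ with $H_Y=H_S\ne1$. Suppose that an
irreducible component $L$ of the germ $Y\cap T$ is Zariski dense in $Y$. Then:
\begin{enumerate}[(i)]
\item $\dim L=\dim Y-c$;
\item $c<\pdim Y$;
\item $\fn^i=\fm^i$ for all $i\le-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose representatives of all germs on a small simply connected neighborhood of $x$. The
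locus where $Y$ is smooth and $d\Phi|_Y$ has maximal rank is Zariski open in $Y$. As $L$
is Zariski dense, it has a smooth point $p$ that lies in this locus and on no other
component of $Y\cap T$.

(i) By Lemma \ref{orbit}, $L$ is defined in $Y$ near $p$ by $c$ equations. So
$\dim L\ge\dim Y-c$. Theorem \ref{AS} with $B=N\cdot y$ gives the opposite inequality.

(ii) Near $p$, the map $\Phi|_Y$ is a submersion onto a manifold of dimension $\pdim Y$,
and $L$ is a union of fibers. Hence $c\le\pdim Y$. If equality holds, then $\Phi$ is
constant on $L$. The fibers of the period map are algebraic \cite{CDK}, so the period map
is then constant on $Y$. This forces $H_Y=1$, a contradiction.

(iii) Consider the germ at $(p,1)$ of
$$I=\{(s,g)\in Y\times M:\ g^{-1}\Phi(s)\in N\cdot y\}.$$
The map $(s,g)\mapsto g^{-1}\Phi(s)$ is a submersion to $\check D$, so $I$ is a manifold
of dimension $\dim Y+\dim M-c$. By (i), the fiber of $I\to M$ through $(p,1)$ has
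dimension $\dim I-\dim M$. By semicontinuity, nearby fibers have at most this dimension.
Therefore $I\to M$ is a submersion at a nearby point $(s,g)$ where its rank is maximal.
This means that $g^{-1}\Phi|_Y$ is transverse to $N\cdot y$ at $s$.

Write $g^{-1}\Phi(s)=n\cdot y$ with $n\in N$. The map $(gn)^{-1}\Phi|_Y$ sends $s$ to $y$
and is transverse to $N\cdot y$ there. Griffiths transversality is invariant under $M$,
so the differential of this map takes values in
$\fm^{-1}\subset\fm^{<0}=T_y\check D$. Thus $\fm^{<0}=\fn^{<0}+\fm^{-1}$, and (iii)
follows because $\fn$ is graded.
\end{proof}

\section{Families of abelian varieties}

Let $A$ be an abelian variety over a sufficiently large number field, with groups $G$ and
$G_\ell$. By Faltings \cite{Fa}, the group $G_\ell$ is reductive and its commutant is
$\mathrm{End}(A)\otimes\Q_\ell$. By Deligne \cite{De2}, it is contained in
$G\otimes\Q_\ell$.

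\subsection{The Zariski closure of the formal Tate locus}

Let $S$ be the connected Shimura variety attached to $G$ and the Hodge structure of $A$,
at a neat level. Let $x\in S(\Qb)$ be the point given by $A$. Then $H_S=G^{der}$, the
point $x$ is Hodge generic, and $\Phi$ is a local isomorphism onto $\check D$.

\begin{thm}\label{closure}
Let $v$ be any place above $\ell$ and put $T=T_v(\{x\},x)$.
\begin{enumerate}[(i)]
\item The germ $T$ is smooth and Zariski dense in $S$.
\item If $G^{ad}$ is $\Q$-simple and $Y\subset S$ is a subvariety through $x$, then every
positive dimensional component of $Y\cap T$ has dimension $\dim Y+\dim T-\dim S$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\dim S>0$. By Lemma \ref{orbit}, $T$ is smooth of codimension $c$.

(i) Let $Y$ be the Zariski closure of $T$. It contains $x$, so $G_Y=G$ and $H_Y$ is a
normal $\Q$-subgroup of $G^{der}$. Suppose that a $\Q$-simple factor $M_1$ of $G^{der}$
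is not contained in $H_Y$. By Proposition \ref{facts}(ii), the $M_1$-component of $\Phi$
is constant on $T$. So $\fn^{-1}$ projects to zero in $\Lie M_{1,\C}$.

Conjugation gives a homomorphism $\rho:\GdR\to M_{1,\C}^{ad}$. The center of $G_\ell$
lies in $\mathrm{End}(A)\otimes\Q_\ell$ and thus commutes with $G$. Moreover
$G_\ell^{der}\subset G^{der}\otimes\Q_\ell$. We transport both facts by the comparison
used in Lemma \ref{comparison}. The first shows that the image of $\rho$ is semisimple.
The second shows that $(\Lie\GdR)^{-1}=\fn^{-1}$.

The Lie algebra of the image of $\rho$ therefore vanishes in degree $-1$, and by
semisimplicity in degree $1$. Hence $\rho\circ\mu$ is central in a semisimple group, so it
is trivial. Then $\Lie M_1$ is of Hodge type $(0,0)$, and the Hodge structure of $A$
factors through the kernel of $G\to M_1^{ad}$. This contradicts the minimality of the
Mumford-Tate group.

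We conclude that $H_Y=H_S$. Proposition \ref{key}(i) gives $\dim Y=\dim T+c=\dim S$.

(ii) Let $L$ be a positive dimensional component of $Y\cap T$, with Zariski closure
$Y'\subset Y$. The group $H_{Y'}$ is a non-trivial connected normal $\Q$-subgroup of
$G^{der}$, so it equals $G^{der}$. By Proposition \ref{key}(i),
$\dim L=\dim Y'-c\le\dim Y-c$. The opposite inequality holds because $T$ is defined by
$c$ equations.
\end{proof}

\subsection{The local structure property}

We first bound the codimension $c$ from below.

\begin{lem}\label{codim}
Let $A$ have dimension $g$ and $\mathrm{End}(A_{\Qb})=\mathbb{Z}$. Suppose that $G_\ell$
does not contain $Sp_{2g}$. Then $g\ge4$, and for every $v$ we have
$$\dim(\Lie\GdR)^{-1}\le\frac{g(g-2)}{8}.$$
\end{lem}

\begin{proof}
Write $e=\dim(\Lie\GdR)^{-1}$. The group $\GdR$ is reductive and acts irreducibly on $V$.
So $V=V_1\otimes\dots\otimes V_r$, with one irreducible representation for each simple
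factor. By (\cite{Pi}, Corollary 5.11), these factors are of type $A$, $B$, $C$ or $D$ and
the $V_i$ are minuscule. As $V$ is symplectic, each $V_i$ is self-dual. Its weights are
non-zero and occur in opposite pairs, so $\dim V_i$ is even.

The cocharacter $\mu$ has exactly two weights on $V$. It is therefore non-scalar on
exactly one factor, say $V_1$, which it splits into two isotropic subspaces of the same
dimension $a$. Hence $e\le a(a+1)/2$, and $e\le a(a-1)/2$ if $V_1$ is orthogonal. Put
$V'=V_2\otimes\dots\otimes V_r$.

If $\dim V'=2$, then $V'$ is symplectic and $V_1$ is orthogonal. A simple group has no
irreducible orthogonal representation of dimension $2$, so $g=2a\ge4$. We get
$e\le g(g-2)/8$.

If $\dim V'\ge4$, then $g\ge4a\ge4$, and $e\le g(g+4)/32\le g(g-2)/8$.

Suppose that $r=1$. The symplectic minuscule representations of classical groups whose
image is not the full symplectic group are the following (\cite{Pi}, Table 4.2).
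\begin{center}
\begin{tabular}{llll}
type & representation & $g$ & $e$\\ \hline
$A_{2m-1}$, $m\ge3$ odd & $\Lambda^m$ & $\frac12\binom{2m}{m}$ & $2m-1$\\
$B_m$, $m\ge5$, $m\equiv1,2\bmod4$ & spin & $2^{m-1}$ & $2m-1$\\
$D_m$, $m\ge6$, $m\equiv2\bmod4$ & half-spin & $2^{m-2}$ & $2m-2$
\end{tabular}
\end{center}
For the last column, note that a cocharacter with only two weights on one of these
representations is, up to the center, conjugation and inversion, the cocharacter
$(1,0,\dots,0)$ in standard coordinates. Its flag variety is a projective space or a
quadric. In every row $g\ge10$ and $e\le g\le g(g-2)/8$.
\end{proof}

\begin{thm}\label{abelian}
Let $f$ be a family of abelian varieties of dimension $g$. Suppose that
$\pdim S\le3g(g+2)/8$, or that $f$ is the family of Jacobians of a family of curves of
genus $g\ge2$. Then every $\ell$-Galois special subvariety $Z$ with $G_Z=GSp_{2g}$ has the
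local structure property at every $(x,v)$.
\end{thm}

\begin{proof}
Suppose that an irreducible component $L$ of $T_v(Z,x)$ strictly contains the germ of $Z$.
Its Zariski closure $Y$ strictly contains $Z$, so $H_Y\ne1$. Since $G_Y=GSp_{2g}$,
Proposition \ref{facts}(i) gives $H_Y=H_S=Sp_{2g}$.

As $Z$ is $\ell$-Galois special and $Z\ne S$, the group $G_{\ell,Z}$ does not contain
$Sp_{2g}$. Hence the connected normal subgroup $H_Z$ of $Sp_{2g}$ is trivial. It follows
that $G_{\ell,x}=G_{\ell,Z}$ and $G_x=G_Z$. In particular the fiber at $x$ has geometric
endomorphism ring $\mathbb{Z}$, and Lemma \ref{codim} applies to it. Together with
Proposition \ref{key}(ii), it gives $g\ge4$ and
$$\pdim S\ \ge\ \pdim Y\ >\ c\ \ge\ \frac{g(g+1)}{2}-\frac{g(g-2)}{8}\ =\ \frac{3g(g+2)}{8}.$$
This contradicts the first hypothesis. For Jacobians we have $\pdim S\le3g-3$, and
$$\frac{3g(g+2)}{8}-(3g-3)=\frac{3(g-2)(g-4)}{8}\ge0$$
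because $g\ge4$. This is again a contradiction.
\end{proof}

\begin{rem}
The argument cannot reach $S=\mathcal{A}_g$. There the formal Tate locus has codimension
exactly $c$, whatever the group $G_{\ell,Z}$ may be, so Theorem \ref{AS} imposes no
condition on it.
\end{rem}

\section{Variations of level at least three}

Throughout this section, $H_S$ is absolutely simple and the level is at least three. The
grading by $\mu$ splits the Hodge filtration of $\fm$, so $\fm^i\ne0$ for some $i\ge3$. Let
$Z$ be a maximal $\ell$-Galois special subvariety and $x\in Z(\Qb)$ a smooth point.

\begin{lem}\label{failure}
If the local structure property fails at $(x,v)$, then $\fm^i\subset\Lie\GdR$ for all
$i\le-2$, and $c<\pdim S$.
\end{lem}

\begin{proof}
Let $L$ be a component of $T_v(Z,x)$ that strictly contains the germ of $Z$, and let $Y$ be
its Zariski closure. Then $H_Y\ne1$. The subvariety $Y$ lies in an $\ell$-Galois special
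subvariety with group $G_{\ell,Y}$, which must be $S$ by the maximality of $Z$. So
$H_Y\otimes\Q_\ell$ is normal in $G_{\ell,S}$, and hence in $H_S\otimes\Q_\ell$. By
simplicity $H_Y=H_S$. Now apply Proposition \ref{key}.
\end{proof}

\subsection{The reductive case}

The next lemma is a variant of the Lie-theoretic step in \cite{BKU}.

\begin{lem}\label{lie}
Let $\fm=\bigoplus_{i\in\mathbb{Z}}\fm^i$ be a graded simple complex Lie algebra with
$\fm^i\ne0$ for some $i\ge3$. Then the $\fm^i$ with $|i|\ge2$ generate $\fm$.
\end{lem}

\begin{proof}
Let $\mathfrak{s}$ be the subalgebra they generate. It is normalized by $\fm^0$, so
$\fr=\mathfrak{s}+\fm^0$ is a graded subalgebra. It contains a Cartan subalgebra of $\fm$,
and its set of roots is symmetric. Thus $\fm=\fr\oplus\fr^\perp$ for the Killing form, with
$[\fr,\fr^\perp]\subset\fr^\perp\subset\fm^{-1}\oplus\fm^1$.

The set $\{X\in\fr:[X,\fr^\perp]=0\}$ is an ideal of $\fr$ that commutes with $\fr^\perp$,
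so it is an ideal of $\fm$. For $i\ge3$ we have
$[\fm^i,\fr^\perp]\subset\fr^\perp\cap\fm^{\ge2}=0$, so this ideal is non-zero. Therefore
$\fr=\fm$. Then $\mathfrak{s}$ is a non-zero ideal of $\fm$, and $\mathfrak{s}=\fm$.
\end{proof}

\begin{thm}\label{reductive}
If $G_{\ell,Z}$ is reductive, the local structure property holds at $(x,v)$ for every $v$.
\end{thm}

\begin{proof}
Suppose that it fails. By Lemma \ref{failure}, $\fn^i=\fm^i$ for $i\le-2$. Now $\fn$ is an
ideal in the Lie algebra of the reductive group $\GdR$, and $\mu$ is a cocharacter of this
group. So $\dim\fn^i=\dim\fn^{-i}$. The same symmetry holds for $\fm$, and hence
$\fn^i=\fm^i$ for $|i|\ge2$. Lemma \ref{lie} gives $\fn=\fm$. By Lemma \ref{comparison} and
Proposition \ref{facts}(iii), we get $G_{\ell,Z}=G_{\ell,S}$. This is impossible, since $Z$
is $\ell$-Galois special and $Z\ne S$.
\end{proof}

\subsection{Orthogonal and symplectic monodromy}

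We now replace reductivity by purity. Shift the grading of $V$ by $k/2$, so that
$V=\bigoplus V^i$ with $i\in k/2+\mathbb{Z}$ and the polarization pairs $V^i$ with $V^{-i}$.
A $G_{\ell,Z}$-stable subspace $W_\ell\subset\mathbb{L}_{\bar x}$ gives a $\GdR$-stable, and
hence graded, subspace $W\subset V$ which depends on $v$. Put
$$\deg_vW_\ell=\sum_i i\cdot\dim W^i .$$

\begin{lem}\label{purity}
We have $\sum_{v\mid\ell}[K_v:\Q_\ell]\deg_vW_\ell=0$.
\end{lem}

\begin{proof}
The determinant of $\mathrm{Ind}_K^{\Q}W_\ell$ is a de Rham character of
$\mathrm{Gal}(\Qb/\Q)$. It is therefore a power of the cyclotomic character times a character
of finite order. By the Weil conjectures it is pure of weight $k[K:\Q]\dim W_\ell$, so its
Hodge filtration jumps at half this number. Computed place by place, the jump is
$\sum_v[K_v:\Q_\ell]\,(\deg_vW_\ell+\frac k2\dim W_\ell)$.
\end{proof}

\begin{thm}\label{classical}
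Suppose that $k$ is even and $M=SO(V)$, or that $k$ is odd, $M=Sp(V)$ and
$\pdim S\le\dim V^{1/2}$. Then the local structure property holds at $(x,v)$ for at least one
$v$.
\end{thm}

\begin{proof}
By Theorem \ref{reductive} we may assume that the unipotent radical $R$ of $G_{\ell,Z}$ is
non-trivial. Let $E\subsetneq\mathbb{L}_{\bar x}$ be its space of invariants. The space
$E^\perp$ is non-zero and $R$-stable, so it contains a non-zero invariant. Hence
$W_\ell=E\cap E^\perp$ is non-zero, totally isotropic and stable under $G_{\ell,Z}$. By Lemma
\ref{purity} we can choose $v$ with $\deg_vW_\ell\ge0$.

Suppose that the local structure property fails at $(x,v)$. By Lemma \ref{failure}, $W$ is
stable under $\fm^i$ for all $i\le-2$.

The weights of $V$ have no gaps. Indeed, by Griffiths transversality a gap would make a step of
the Hodge filtration flat, whereas $M$ acts irreducibly. As the level is at least three, it
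follows that $V^0$ and $V^{-2}$ are non-zero if $k$ is even, and that $V^{-3/2}$ is non-zero if
$k$ is odd.

Let $j\ge0$ be the largest weight of $W$. Choose $w\in W^j$ and $w'\in V^{-j}$ with
$\langle w',w\rangle=1$. For $u\in V^i$, the endomorphism
$$X_u(z)=\langle w',z\rangle\,u-(-1)^k\langle u,z\rangle\,w'$$
lies in $\fm^{i-j}$, and $X_u(w)=u$ if $u\in w^\perp$. Therefore
\begin{equation}\label{contains}
V^i\cap w^\perp\subset W\qquad\text{for all } i\le j-2 .
\end{equation}

\emph{Suppose that $k$ is even.} If $j\ge2$, then $W$ contains the non-degenerate space $V^0$,
which contradicts isotropy. If $j=0$, then $W$ contains $V^{-2}$ and has no positive weight, so
$\deg_vW_\ell<0$. If $j=1$, then $W$ contains $V^{<0}\cap w^\perp$. By isotropy
$W\subset V^{\le0}+\C w$, so $\deg_vW_\ell\le1-2\dim V^{-2}<0$. Each case is impossible.

\emph{Suppose that $k$ is odd.} If $j\ge3/2$, then $X_{w'}\in\fm^{-2j}$ preserves $W$. So $W$
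contains $X_{w'}(w)=2w'$, which contradicts isotropy. Hence $j=1/2$, and $W$ contains
$V^{-3/2}$ by \eqref{contains}. Put
$$h=\dim V^{1/2},\qquad \alpha=\dim W^{1/2},\qquad \beta=\dim W^{-1/2},\qquad r=h-\alpha-\beta .$$
Isotropy gives $r\ge0$, and $\deg_vW_\ell\ge0$ gives $\beta\le\alpha-3$.

The space $\fm^{-1}$ contains the symmetric bilinear forms on $V^{1/2}$, viewed as maps
$V^{1/2}\to V^{-1/2}$. Let $P\subset V^{1/2}$ be the annihilator of $W^{-1/2}$. It contains
$W^{1/2}$ and has dimension $\alpha+r$. A symmetric form preserves $W$ exactly if it vanishes on
$W^{1/2}\times P$. As $\fn$ preserves $W$, we obtain
$$c\ \ge\ \frac{\alpha(\alpha+1)}{2}+\alpha r\ >\ 2\alpha-3+r\ \ge\ h\ \ge\ \pdim S .$$
This contradicts Lemma \ref{failure}.
\end{proof}

\subsection{Projective hypersurfaces}

\begin{cor}\label{hyp}
Let $S$ be the space of smooth hypersurfaces of degree $d$ in $\mathbb{P}^{n+1}$ and let $k=n$.
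Assume that $n\ge3$, $d\ge5$ and $(n,d)\ne(4,5)$. Then every maximal $\ell$-Galois special
subvariety has the local structure property at each of its smooth $\Qb$-points, for at least one
$v$. There is a dense open $U\subset S$ such that the same holds for every $\ell$-Galois special
subvariety meeting $U$.
\end{cor}

\begin{proof}
By \cite{Be}, the group $H_S$ is the full special orthogonal or symplectic group. Let $J$ be the
Jacobian ring of a smooth hypersurface. Its Hilbert series is $(1+t+\dots+t^{d-2})^{n+2}$. By
Griffiths,
$$h_{prim}^{n-q,q}=\dim J_{(q+1)d-n-2}.$$
The assumptions on $(n,d)$ therefore give $V^1,V^2\ne0$ for $n$ even, and $V^{3/2}\ne0$ for $n$
odd. So the level is at least three.

Let $n$ be odd. Then $\dim V^{1/2}=\dim J_e$ with $e=(n+1)d/2-n-2$, and $\pdim S\le\dim J_d$. Our
assumptions give $d\le e\le(n+2)(d-2)/2$. The Hilbert function of $J$ is non-decreasing up to
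degree $(n+2)(d-2)/2$, so $\pdim S\le\dim V^{1/2}$. The first assertion now follows from Theorem
\ref{classical}, for both parities of $n$.

By (\cite{Kr}, Corollary 3.6), which rests on \cite{BKU}, the strict $\ell$-Galois special
subvarieties with non-trivial algebraic monodromy group lie in a strict closed subset of $S$. Let
$U$ be its complement. Let $Z\ne S$ be $\ell$-Galois special and meet $U$. Any strict
$\ell$-Galois special $Y\supset Z$ has $H_Y=1$, so $Y=Z$ by Proposition \ref{facts}(iii). Thus
$Z$ is maximal. For $Z=S$ there is nothing to prove.
\end{proof}

\end{document}
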